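# A short proof of sharp bounds for partite canonical Ramsey numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gvozdić, Hunter, Milojević and Sudakov proved that the tripartite canonical Ramsey number satisfies $\mathrm{ER}_3(t)\le t^{151t^2}$ for large $t$. We give a short, self-contained proof that $\mathrm{ER}_3(t)\le t^{13t^2}$ for all $t\ge2$. It consists of one extremal choice, Jensen's inequality and a union bound. The same proof works in every uniformity and in dense host hypergraphs. It therefore shows that $\mathrm{ER}_k(t)=t^{\Theta_k(t^{k-1})}$ for every $k\ge 2$, and answers two questions of those authors.

## 1. Introduction

We identify a $k$-partite $k$-uniform hypergraph with a set $H\subseteq V_1\times\dots\times V_k$. Its *density* is $|H|/(|V_1|\cdots|V_k|)$. For a $k$-tuple $e$ and a set $J\subseteq[k]$, write $e_J=(e_j)_{j\in J}$.

Let $\chi:H\to\mathbb N$ be a colouring. A *canonical copy* of $K^{(k)}_{t,\dots,t}$ is a product $U_1\times\dots\times U_k\subseteq H$ with all $|U_i|=t$ such that, for some $J\subseteq[k]$, all edges $e,f$ of the product satisfy
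$$\chi(e)=\chi(f)\iff e_J=f_J .$$
The number $\mathrm{ER}_k(t)$ is the least $n$ such that every colouring of $[n]^k$ contains a canonical copy of $K^{(k)}_{t,\dots,t}$.

### Previous results

Rado [10] proved that $\mathrm{ER}_k(t)$ is finite. For fixed $k\ge2$, a random colouring with $t^k-1$ colours gives (see [2])
$$\mathrm{ER}_k(t)\ge t^{(1-o(1))t^{k-1}}. \tag{1}$$

Dobák and Mulrenin [4] proved $\mathrm{ER}_2(t)\le t^{(8+o(1))t}$. Independently, Gishboliner, Milojević, Sudakov and Wigderson [6] obtained a bound $t^{O(t)}$ for $K_{t,t}$ in complete host graphs. Azócar Carvajal, Santos and Schacht [2] proved, for large $t$,
$$\mathrm{ER}_2(t)\le t^{(3+o(1))t},\qquad \mathrm{ER}_3(t)\le t^{30t^3},\qquad \mathrm{ER}_k(t)\le t^{t^{k^2}}\quad(k\ge4).$$

Gvozdić, Hunter, Milojević and Sudakov [7, Theorem 1.1] then matched (1) for $k=3$, up to the constant in the exponent, by proving
$$\mathrm{ER}_3(t)\le t^{151t^2}\quad\text{for all sufficiently large }t.$$
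To our knowledge, theirs is the only previous proof of a bound $t^{O(t^2)}$. They remark that for $k\ge4$ their method seems to give only $t^{O(t^{\binom k2-1})}$. They ask whether (1) is sharp up to a constant in the exponent for every $k$. They also ask [7, Question 4.1] whether parts of size $(t/d)^{O_k(t^{k-1})}$ suffice in every host hypergraph of density $d$.

### New results

**Theorem 1.** *Let $k\ge1$ and $t\ge2$. Let $H\subseteq V_1\times\dots\times V_k$ have density $d>0$, and suppose that*
$$|V_i|\ \ge\ kt^2\left(\frac{t^{2k}}{d}\right)^{t^k/(t-1)}\qquad\text{for every } i\in[k].$$
*Then every colouring of $H$ contains a canonical copy of $K^{(k)}_{t,\dots,t}$.*

Note that $t^k/(t-1)\le 2t^{k-1}$ and $kt^2\le t^{k+1}$. Taking $k=3$ and $d=1$ gives
$$\mathrm{ER}_3(t)\le t^{12t^2+4}\le t^{13t^2}\qquad\text{for all }t\ge2,$$
which implies the theorem of [7]. For general $k$ and $d$, parts of size $(t/d)^{(5k+1)t^{k-1}}$ suffice. This answers both questions above affirmatively. In Section 3 we add a deletion step that improves the constant $13$ to $5+o(1)$.

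### Comparison with the earlier proof

The proof in [7] splits into cases according to whether many pairs of vertices have a popular colour. If few do, it transfers this boundedness to smaller tuples and applies a rainbow sampling lemma. Otherwise it uses the Kővári–Sós–Turán theorem to reduce to a density theorem for bipartite graphs. That theorem needs its own case analysis, degree cleaning, a Chernoff bound, two more applications of Kővári–Sós–Turán, a greedy process and a final sampling argument.

We treat all $2^k$ patterns at once. For each $J$ we count the copies, with repeated vertices allowed, in which the colour of an edge is determined by its position in the parts indexed by $J$. We choose $J$ to maximise a weighted version of this count. A random copy of that kind is then canonical with positive probability, because frequent extra colour coincidences would make a smaller set beat $J$. The proof quotes no combinatorial result.

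Two ingredients are classical. The iterated use of convexity in Lemma 2 is the counting argument of Kővári, Sós and Turán [8] and Erdős [5]. Finding rainbow structures by bounding the expected number of colour coincidences goes back to [3, 9, 1] and is also used in [2, 4, 7]. What is new is the choice of $J$, and running both arguments under the resulting distribution on copies.

## 2. Proof of Theorem 1

### Boxes and Jensen's inequality

A *box* is an array $x=(x_{i,a})_{i\in[k],\,a\in[t]}$ with $x_{i,a}\in V_i$. Repeated entries are allowed. *Side $i$* of the box is $(x_{i,1},\dots,x_{i,t})$. A *cell* is an element $\alpha\in[t]^k$, and it selects the tuple
$$x_\alpha=(x_{1,\alpha_1},\dots,x_{k,\alpha_k}).$$

We use Jensen's inequality in the following form. If $Z_1,\dots,Z_s$ are independent and identically distributed (i.i.d.) conditionally on $Y$, then for every set $S$,
$$\Pr\big[(Y,Z_a)\in S\text{ for all }a\big]=\mathbb E\Big[\Pr\big[(Y,Z_1)\in S\mid Y\big]^s\Big]\ \ge\ \Pr\big[(Y,Z_1)\in S\big]^s. \tag{2}$$

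Call a side of a random box *free* if its entries are i.i.d. conditionally on all the other sides.

**Lemma 2.** *Let $X$ be a random box whose sides indexed by $I\subseteq[k]$ are free. For $\gamma\in[t]^I$, let $E_\gamma$ be the event that the entries $(X_{i,\gamma_i})_{i\in I}$, together with the sides outside $I$, satisfy a given condition, the same for all $\gamma$. Then*
$$\Pr\Big[\bigcap_\gamma E_\gamma\Big]\ge \Pr\big[E_{(1,\dots,1)}\big]^{t^{|I|}}.$$

*Proof.* For $L\subseteq I$, let $F_L$ be the intersection of the $E_\gamma$ over all $\gamma$ that equal $1$ on $I\setminus L$. Let $i\in I\setminus L$. The event $F_L$ involves side $i$ only through $X_{i,1}$. The event $F_{L\cup\{i\}}$ says that $F_L$ holds with each of $X_{i,1},\dots,X_{i,t}$ in place of $X_{i,1}$. So (2), with $Y$ the sides other than $i$, gives $\Pr[F_{L\cup\{i\}}]\ge\Pr[F_L]^t$. Iterate from $L=\emptyset$ to $L=I$. ∎

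### The random box

Fix $H$ of density $d>0$ and a colouring $\chi$ of $H$. For $J\subseteq[k]$, let $\mathcal B_J$ be the set of boxes $x$ such that $x_\alpha\in H$ for every cell $\alpha$, and
$$\alpha_J=\beta_J\ \Longrightarrow\ \chi(x_\alpha)=\chi(x_\beta).$$
We want a box in some $\mathcal B_J$ that has distinct entries in each side and also satisfies the converse implication.

**Proposition 3.** *Let $t\ge2$ and $0<\delta\le1$. There are a set $J\subseteq[k]$ and a random box $X\in\mathcal B_J$ such that:*

**(a)** *$\Pr[X_{i,a}=X_{i,b}]\le (d\delta)^{-t^k/(t-1)}/|V_i|$ for all $i$ and all $a\ne b$;*

**(b)** *$\Pr[\chi(X_\alpha)=\chi(X_\beta)]\le\delta$ whenever $\alpha_J\ne\beta_J$.*

*Proof.* Let $p_J$ be the proportion of all boxes that lie in $\mathcal B_J$. Choose
$$J\subseteq[k]\ \text{ maximising }\ p_J\,\delta^{\,t^{|J|}}.$$

The colour condition defining $\mathcal B_{[k]}$ is vacuous. Hence Lemma 2, applied to a uniformly random box and the condition of being an edge of $H$, gives $p_{[k]}\ge d^{t^k}$. (For a complete host, simply $p_{[k]}=1$.) Comparing $J$ with $[k]$, we get
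$$p_J\ \ge\ p_J\,\delta^{t^{|J|}}\ \ge\ p_{[k]}\,\delta^{t^k}\ \ge\ (d\delta)^{t^k}. \tag{3}$$

Let $X$ be a uniformly random element of $\mathcal B_J$. Its distribution is invariant under permuting the entries of any side.

**Conditional independence.** Condition on all sides except side $i$. A vertex $v\in V_i$ forms with these sides an array of $t^{k-1}$ tuples, which we call the *slice* of $v$. Let $W$ be the set of those $v$ for which taking $(v,\dots,v)$ as side $i$ gives a box in $\mathcal B_J$.

- If $i\in J$, the definition of $\mathcal B_J$ never compares cells with different $i$-th coordinates. So side $i$ is uniform on $W^t$. Thus **every side indexed by $J$ is free**.
- If $i\notin J$, side $i$ is uniform on those tuples in $W^t$ whose $t$ slices are coloured identically. Given also $X_{i,1}$, the other entries are therefore independent and uniform among the vertices of $W$ whose slice is coloured like that of $X_{i,1}$.

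In particular, for every $i\in[k]$,
$$X_{i,2},\dots,X_{i,t}\ \text{ are i.i.d. given }X_{i,1}\text{ and the other sides.} \tag{4}$$

**Proof of (a).** The proportion of all boxes whose side $i$ is constant is $|V_i|^{1-t}$. By (2) and (4),
$$\Pr[X_{i,1}=X_{i,2}]^{\,t-1}\ \le\ \Pr[X_{i,1}=\dots=X_{i,t}]\ \le\ \frac{|V_i|^{1-t}}{p_J}.$$
Now (a) follows from (3) and symmetry.

**Proof of (b).** Fix $j\in J$ with $\alpha_j\ne\beta_j$, and put $I=J\setminus\{j\}$. By the colour of a cell we mean the colour of the edge of $X$ that it selects. A *line* is a set of $t$ cells that differ only in coordinate $j$. Let $q$ be the probability that two given distinct cells of a line have the same colour. By symmetry, $q$ depends neither on the line nor on the two cells. We first show that $q\le\delta$.

By (2) and (4), a given line is monochromatic with probability at least $q^{t-1}$. For $\gamma\in[t]^I$, consider the line whose coordinates are $\gamma$ on $I$ and $1$ outside $J$, and let $E_\gamma$ be the event that it is monochromatic. If all the $E_\gamma$ hold, then $X\in\mathcal B_I$, because coordinates outside $J$ do not affect the colour of a cell. The sides indexed by $I$ are free, and $\mathcal B_I\subseteq\mathcal B_J$. So Lemma 2 and the maximality of $J$ give
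$$q^{(t-1)t^{|I|}}\ \le\ \Pr[X\in\mathcal B_I]\ =\ \frac{p_I}{p_J}\ \le\ \delta^{\,t^{|J|}-t^{|I|}}\ =\ \delta^{(t-1)t^{|I|}}.$$
Hence $q\le\delta$.

Now condition on all sides except side $j$. Since side $j$ is free and $\alpha_j\neq\beta_j$, the colours of $\alpha$ and $\beta$ become independent. Let $u$ and $w$ be their conditional distributions. Then $\sum_c u(c)^2$ is the conditional probability that $\alpha$ has the same colour as another given cell of its line, so its expectation is $q$. The same holds for $\sum_c w(c)^2$. Therefore
$$\Pr[\chi(X_\alpha)=\chi(X_\beta)]=\mathbb E\sum_c u(c)w(c)\ \le\ \mathbb E\sum_c\frac{u(c)^2+w(c)^2}{2}=q\le\delta. \qquad ∎$$

### The union bound

Apply Proposition 3 with $\delta=t^{-2k}$. By the hypothesis of Theorem 1, the bound in (a) is at most $1/(kt^2)$.

A *defect* of $X$ is either a pair of positions in one side with equal entries, or a pair of equally coloured cells $\alpha,\beta$ with $\alpha_J\ne\beta_J$. The expected number of defects is at most
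$$k\binom t2\frac1{kt^2}+\binom{t^k}{2}t^{-2k}<\frac12+\frac12=1.$$
So some box in $\mathcal B_J$ has no defect. Each of its sides consists of $t$ distinct vertices, and two of its cells $\alpha,\beta$ have the same colour exactly when $\alpha_J=\beta_J$. Its sides therefore span a canonical copy of $K^{(k)}_{t,\dots,t}$. This proves Theorem 1. ∎

## 3. A better constant

This section is not needed for Theorem 1. We allow a few defects and delete them, as in the rainbow lemma of [2].

**Corollary 4.** *For fixed $k\ge2$ and $t\to\infty$,*
$$\mathrm{ER}_k(t)\le t^{(2k-1+o(1))\,t^{k-1}}.$$
*In particular, $\mathrm{ER}_3(t)\le t^{(5+o(1))t^2}$.*

*Proof.* Put
$$s=\lceil t/\ln t\rceil,\qquad m=t+s,\qquad \delta=s/m^{2k},\qquad n=\big\lceil km^2\,\delta^{-m^k/(m-1)}\big\rceil .$$
Given a colouring of $H=[n]^k$, apply Proposition 3 with $m$ in place of $t$. The expected number of defects is less than $\frac12+\frac s2\le s$. So some box in $\mathcal B_J$ has at most $s$ defects.

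Each defect can be destroyed by deleting one position from one side, and deletions create no new defects. Afterwards every side still has at least $t$ positions. Keeping $t$ in each side gives a canonical copy of $K^{(k)}_{t,\dots,t}$.

Finally, $1/\delta=t^{2k-1+o(1)}$ and $m^k/(m-1)=(1+o(1))t^{k-1}$, so $n=t^{(2k-1+o(1))t^{k-1}}$. ∎

For $k=2$ this recovers the bound $t^{(3+o(1))t}$ of [2]. For every fixed $k\ge2$, together with (1), it determines $\log\mathrm{ER}_k(t)$ up to a factor of $2k-1+o(1)$.
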